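\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\ee}{\mathbf{e}}

\title{On the edge slides of the spanning trees of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An edge slide turns a spanning tree of the $n$-dimensional hypercube into another one by moving an edge to the opposite side of a square. It preserves the signature of the tree, that is, its number of edges in each direction. We prove the conjecture of Al Fran, Simpson and Tuffley that any two spanning trees with the same irreducible signature are related by slides. We deduce a complete invariant for slides, and show that every component of the edge slide graph has diameter between $2^n-n-1$ and $O(n^62^n)$. The proof uses a local operation that also appears in the proof of Bernardi's theorem that parallel edges of a random spanning tree are oriented independently. These operations do not commute when performed in different directions, and their commutators reduce the problem to one about tournaments.
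\end{abstract}

\maketitle

\section{Introduction}
Let $Q_n$ be the graph whose vertices are the subsets of $[n]$, and whose edges of \emph{direction} $i$ join $X$ to $\si_i(X)=X\triangle\{i\}$. The \emph{signature} of a spanning tree $T$ of $Q_n$ is the vector $a=(a_1,\ldots,a_n)$, where $a_i$ counts the edges of $T$ of direction $i$. Signatures have the generating function
\begin{equation}\label{eq:gf}
\sum_{T}q_1^{a_1}\cdots q_n^{a_n}=2^{2^n-n-1}\prod_{\emptyset\neq X\subseteq[n]}\ \sum_{i\in X}q_i.
\end{equation}
This was proved algebraically by Martin and Reiner~\cite{MR}, and combinatorially by Bernardi~\cite{B}. Tuffley~\cite{T} gave a combinatorial proof for $n=3$ based on the following operation. A \emph{slide} replaces an edge $e$ of $T$ by $\si_i(e)$, where $i$ is not the direction of $e$, provided that the result is a spanning tree. The \emph{edge slide graph} $\mE_n$ has the spanning trees of $Q_n$ as vertices and the slides as edges. This paper determines its connected components.

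Slides preserve the signature, but there can be other invariants. For $R\subseteq[n]$, write $a(R)=\sum_{i\in R}a_i$. The map $X\mapsto X\cap R$ sends the edges of $T$ with direction in $R$ onto a connected spanning subgraph of the cube $Q_R$ of subsets of $R$. Hence
\begin{equation}\label{eq:hall}
a(R)\geq 2^{|R|}-1.
\end{equation}
A nonempty set $R$ is \emph{tight} if equality holds, and $a$ is \emph{irreducible} if $[n]$ is its only tight set. More generally, $a$ is \emph{quasi-irreducible} if, up to the order of its entries, it is obtained from an irreducible signature $(a_1,\ldots,a_s)$ by appending $2^s,\ldots,2^{n-1}$. We allow $s=n$.

Al Fran, Simpson and Tuffley~\cite{AST} proved that if $a$ is not quasi-irreducible, then the trees of signature $a$ form a disconnected subgraph of $\mE_n$. They conjectured the converse, whose essential case is that of irreducible signatures. To our knowledge it had been established only for $n\leq4$ and for some special families of signatures; see Henden~\cite{H} for $n=3$, and Al Fran~\cite{A}. We prove it in all dimensions, with a bound on the number of slides which is optimal up to a power of~$n$.

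\begin{thm}\label{thm:main}
Any two spanning trees of $Q_n$ with the same irreducible signature are related by a sequence of $O(n^62^n)$ slides.
\end{thm}

We use the notion of spin from~\cite{B}. Orient a tree toward a root, and give an arc \emph{spin} $0$ if it removes an element and spin $1$ if it adds one. Bernardi shows that, once the projection of a random rooted tree along a direction is fixed, the spins of its edges in that direction are independent and uniform. It is then enough to count the trees whose spins are all $0$. Such a tree is just a choice of one element in each nonempty set, which explains~\eqref{eq:gf}. The elementary step of his induction reverses one spin, and is a slide.

In Section~\ref{sec:spin}, we use these spin reversals as moves. Reversing two spins of different directions, and then restoring them in the same order, does not give back the initial tree. This produces two local moves on the trees whose spins are all~$0$.

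In Section~\ref{sec:tournament}, we prove Theorem~\ref{thm:main} using only these two moves. The choices made in the sets of size two form a tournament. We show that this tournament can be made strongly connected, and that it can then be used to change the choice made in any larger set.

In Section~\ref{sec:profile}, we combine Theorem~\ref{thm:main} with a decomposition from~\cite{AST} to classify and count all the components of $\mE_n$, and to complete the proof of the conjecture. Section~\ref{sec:remarks} contains some remarks and a conjecture.

We now fix some notation. We write $X+i$ for $X\cup\{i\}$ and $X-i$ for $X\setminus\{i\}$. A \emph{pair} is a set of size two, and a \emph{triple} is a set of size three. The $i$th unit vector is denoted by $\ee_i$. All implied constants are absolute.

\section{Spin flips and their commutators}\label{sec:spin}
We root the spanning trees of $Q_n$ at $\emptyset$. The \emph{label} $\psi(X)$ of a nonempty set $X$ is the direction of the edge from $X$ to its parent. Conversely, a labeling $\psi$ of the nonempty sets defines a spanning tree if and only if the arcs $X\to\si_{\psi(X)}(X)$ form no directed cycle. The arc out of $X$ has spin $0$ when $\psi(X)\in X$.

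Following~\cite{T}, a tree is \emph{upright} if all its spins are $0$, and a \emph{section} is a labeling such that $\psi(X)\in X$ for all $X$. Every section is acyclic, so we identify upright trees with sections. We consider two \emph{moves} on sections.

\begin{itemize}
\item \emph{Exchange at $S$.} Suppose that $S$, $S-i$ and $S-j$ have distinct labels $i$, $j$ and $l$ respectively. Give them the labels $j$, $l$ and $i$ respectively.
\item \emph{Reversal.} Suppose that the three pairs contained in a triple have three different labels. Replace the label of each of these pairs by its other element.
\end{itemize}
No other label is changed. Both moves are involutions and preserve the signature. The goal of this section is the following reduction.

\begin{prop}\label{prop:moves}
\emph{(i)} Every spanning tree of $Q_n$ can be made upright by at most $n2^n$ slides.

\emph{(ii)} Every exchange and every reversal is a product of at most $12$ slides.
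\end{prop}

Part (i) is due to Tuffley~\cite{T}, and we include a proof for completeness. It already gives a lower bound on distances. Let $h(T)$ be the sum, over the edges of $T$, of the size of their smaller endpoint. A slide changes $h$ by exactly $1$.

\begin{cor}\label{cor:lower}
Every component of $\mE_n$ has diameter at least $2^n-n-1$.
\end{cor}

\begin{proof}
Each component contains an upright tree, for which $h=\sum_{X\neq\emptyset}(|X|-1)$. By symmetry it also contains the image of an upright tree under complementation, for which $h=\sum_{X\neq[n]}|X|$. These two numbers differ by $2^n-n-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moves}(i)]
Since $0\leq h\leq n2^n$, it suffices to decrease $h$ when $T$ has an arc $X_0\to X_0+i$ of spin $1$. The path from $X_0$ to the root begins with
$$X_0,\ X_0+i,\ X_1+i,\ \ldots,\ X_m+i,\ X_m,$$
where $m\geq1$ and no $X_t$ contains $i$. Let $e_t$ be the edge $\{X_{t-1}+i,X_t+i\}$, and let $A_t$ be the component of $T\setminus e_t$ not containing the root. Then $X_0\in A_1\subseteq\cdots\subseteq A_m$ and $X_m\notin A_m$. If $t\geq1$ is minimal such that $X_t\notin A_t$, then $X_{t-1}\in A_t$. So $\si_i(e_t)=\{X_{t-1},X_t\}$ joins the two components of $T\setminus e_t$, and sliding $e_t$ there decreases $h$.
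\end{proof}

For part (ii), consider an arc $X\to Y$ of direction $i$, with $Y\neq\emptyset$. To \emph{flip} this arc is to swap the labels of $X$ and $Y$. This reverses the spin of the edge $\{X,Y\}$, and replaces the edge $e$ going out of $Y$ by $\si_i(e)$. So a flip is a slide whenever the new labeling is acyclic. It is the operation relating the two preimages in case (a) of the proof of \cite[Theorem~1]{B}.

\begin{lemma}\label{lem:square}
Let $B$ be a set, let $p,q\in B$ (possibly equal), and let $j,k\notin B$ be distinct. Consider three sections which agree outside the square $(B,\,B+j,\,B+k,\,B+j+k)$, and whose labels on this square are
$$\alpha=(q,j,k,p),\qquad \beta=(p,j,q,k),\qquad \gamma=(p,q,k,j).$$
Then $\alpha$ is related to each of $\beta$ and $\gamma$ by four slides.
\end{lemma}

\begin{proof}
The square contains one arc of direction $j$ and one arc of direction $k$. Flipping alternately the second and the first of these gives
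$$(q,j,k,p)\to(k,j,q,p)\to(j,k,q,p)\to(j,p,q,k)\to(p,j,q,k).$$
We check that these labelings are acyclic. A directed cycle contains an arc of spin $1$, so it meets the square. It cannot stay in the square, which contains only two arcs, of different directions. But an arc leaving the square removes an element of $B$, and after it only arcs of spin $0$ are met, so there is no return. Thus $\alpha$ is related to $\beta$. Exchanging the roles of $j$ and $k$ gives $\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moves}(ii)]
An exchange at $S$ is the passage from $\beta$ to $\gamma$ with $B=S-i-j$, $k=i$ and $q=l$. So it takes eight slides.

Now consider a reversal in $S=\{x,y,z\}$. We can name the elements so that $S$, $\{x,y\}$, $\{y,z\}$, $\{z,x\}$ have the labels $(z,x,y,z)$. The exchange at $S$ turns these labels into $(x,y,z,z)$. The square with $B=\{x\}$, $j=y$, $k=z$ is then in state $\alpha$, with $p=q=x$. Passing to $\beta$ gives the labels $(z,y,z,x)$. The three pairs have been reversed and $S$ has its initial label.
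\end{proof}

\section{Tournament approach for irreducible signatures}\label{sec:tournament}
We shall argue by removing sets one at a time, so we need a slightly more general setting. Let $V\subseteq[n]$. A \emph{complex} on $V$ is a family $\De$ of nonempty subsets of $V$, called \emph{faces}, which is closed under taking nonempty subsets and contains all the singletons and pairs of $V$. A \emph{section} of $\De$ gives each face $X$ a label $\psi(X)\in X$, and its \emph{signature} $a$ counts the occurrences of each label.

Exchanges are allowed at every face. Reversals are allowed in every triple of $V$, whether or not it is a face. Thus a move for the restriction of $\psi$ to a smaller complex, on $V$ or on a subset of $V$, is also a move for $\psi$.

A \emph{witness} for $R\subseteq V$ is a face $X$ such that $\psi(X)\in R$ and $X\not\subseteq R$. The number of witnesses for $R$ is
$$a(R)-|\{X\in\De:\ X\subseteq R\}|,$$
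so it is not changed by moves. A section is \emph{irreducible} if every $R\neq\emptyset,V$ has a witness. When $\De$ consists of all the nonempty subsets of $[n]$, this is the definition of the introduction. Hence Theorem~\ref{thm:main} follows from Proposition~\ref{prop:moves} and the next result.

\begin{thm}\label{thm:sections}
Two irreducible sections of a complex $\De$ with the same signature are related by $O(n^6|\De|)$ moves.
\end{thm}

The \emph{tournament} of a section has an arc $x\to y$ whenever the pair $\{x,y\}$ has label $x$. Its \emph{score} $c=(c_x)_{x\in V}$ is its vector of outdegrees. A section is \emph{strong} if its tournament is strongly connected, that is, if every $R\neq\emptyset,V$ has a witness which is a pair. A reversal reverses a directed triangle and preserves the score. An exchange $(i,j,l)\mapsto(j,l,i)$ at a triple adds $\ee_i-\ee_j$ to the score. An exchange at a larger face does not affect the tournament.

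We derive Theorem~\ref{thm:sections} from three statements. The first one is a classical theorem of Ryser~\cite{R}, and the other two are proved afterwards.

\begin{lemma}\label{lem:ryser}
Two tournaments on $V$ with the same score are related by at most $n^2$ reversals.
\end{lemma}

\begin{proof}
The arcs of the first tournament which are not in the second form a digraph with equal indegrees and outdegrees, hence an arc-disjoint union of directed cycles. So it suffices to reverse a directed cycle of length $k$ with $k-2$ reversals and no other net change. For $k>3$, split the cycle by a chord into a triangle and a cycle of length $k-1$. Exactly one of the two is directed. Reversing it makes the other one directed, and reversing the latter restores the chord. We conclude by induction on $k$.
\end{proof}

\begin{prop}\label{prop:strong}
Every irreducible section can be made strong by $O(n^5)$ moves.
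\end{prop}

\begin{prop}\label{prop:relabel}
Let $\psi$ be a strong section, let $S$ be a face with $|S|\geq3$, and let $j\in S$. One can give $S$ the label $j$ by $O(n^5|S|)$ moves which affect only pairs and subsets of $S$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:sections}]
Let $\psi,\psi'$ be the two sections. Since moves are invertible, Proposition~\ref{prop:strong} allows us to assume that $\psi'$ is strong. If no face has size at least $3$, we apply Lemma~\ref{lem:ryser}. Otherwise let $S$ be a face of maximum size. We make $\psi$ strong, and then give $S$ the label $\psi'(S)$. This takes $O(n^6)$ moves. The two sections now have the same signature on $\De\setminus\{S\}$. This signature is irreducible, because the restriction of $\psi'$ is still strong. We continue in the same way on $\De\setminus\{S\}$.
\end{proof}

It remains to prove Propositions~\ref{prop:strong} and~\ref{prop:relabel}. We first treat triples.

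\begin{lemma}\label{lem:triple}
Let $\psi$ be strong, and let $S=\{i,j,l\}$ be a face with label $i$. One can give $S$ the label $j$ by at most $n^2$ reversals followed by an exchange at $S$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ryser}, it suffices to find a tournament of score $c$ in which $\{j,l\}$ has label $j$ and $\{i,l\}$ has label $l$. In the family of all pairs, replace these two by $\{j\}$ and $\{l\}$. We want to choose an element in each member of the new family, so that each $x$ is chosen $c_x$ times. By Hall's theorem, this is possible if each $R\subseteq V$ contains at most $c(R)$ members.

For $R=\emptyset$ and $R=V$ there is nothing to check. Any other $R$ contains at most $c(R)-1$ pairs, since $\psi$ is strong. The replacement adds one member to $R$ if $j\in R$ and $l\notin R$, and one if $l\in R$ and $i\notin R$. These cannot both happen.
\end{proof}

The next lemma changes the label of a larger face, with limited control on the new label.

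\begin{lemma}\label{lem:ladder}
Let $\psi$ be strong, and let $X$ be a face with $|X|\geq3$ and label $i$. There are distinct elements $u_0,\ldots,u_t$ of $X-i$, with $t\geq0$, and a sequence of $O(n^2)$ moves affecting only pairs and subsets of $X$, with the following properties. Put $Y_s=X\setminus\{i,u_0,\ldots,u_{s-1}\}$. After these moves, $X$ has label $u_0$, and $Y_s$ has label $u_{s+1}$ for $0\leq s<t$. If $|X|\geq4$, then $u_0$ is the initial label of $X-i$. Moreover $|Y_t|\geq2$, and one of the following holds:
\begin{itemize}
\item[(a)] there are at most $n$ moves, and they do not affect the tournament;
\item[(b)] $Y_t$ is a pair whose final label is not $u_t$, and the score has changed by $\ee_i-\ee_{u_t}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $X_0=X$. As long as $X_s$ has label $i$ and $|X_s|\geq4$, let $u_s$ be the label of $Y_s=X_s-i$, and put $X_{s+1}=X_s-u_s$. This stops at a face $X_t$ of size at least $3$. If $X_t$ has label $i$, then it is a triple, and we change its label by Lemma~\ref{lem:triple}. In either case, let $u_t\neq i$ be the label which $X_t$ now has.

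We perform exchanges at $X_{t-1},\ldots,X_0$, in this order. When we reach $X_s$, the faces $X_s,Y_s,X_{s+1}$ have labels $(i,u_s,u_{s+1})$, and they receive the labels $(u_s,u_{s+1},i)$. These exchanges do not affect the tournament. So (a) holds if Lemma~\ref{lem:triple} was not used. If it was used, its final exchange at $X_t$ gives (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strong}]
Let $\psi$ be irreducible but not strong, and let $c$ be its score. Let $R$ be a minimal nonempty set which no arc of the tournament leaves. Then $R\neq V$, and the tournament induced on $R$ is strongly connected. In particular $|R|=1$ or $|R|\geq3$. We will use $O(n^2)$ moves to change the score by $\ee_i-\ee_j$, for some $i\in R$ and $j\notin R$ such that $c_j\geq c_i+2$. This decreases the sum $\sum_xc_x^2$, which is at most $n^3$, so the proposition follows by iteration.

Let $W$ be a witness for $R$ of minimum size. Then $|W|\geq3$. Put $i=\psi(W)\in R$ and $j=\psi(W-i)$. The face $W-i$ is not contained in $R$ and is not a witness, so $j\notin R$. We show how to either change the score by $\ee_i-\ee_j$ in $O(n^2)$ moves, or create a smaller witness for $R$ in $O(n)$ moves which do not affect the tournament. The second outcome can occur at most $n$ times in a row.

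\smallskip
\emph{Case 1: the label $l$ of $W-j$ is not $i$.} We perform the exchange at $W$. If $|W|=3$, the score changes by $\ee_i-\ee_j$. Otherwise the tournament is unchanged. If $W-j\not\subseteq R$, then $W-j$, which now has label $i$, is a smaller witness. If $W-j\subseteq R$, then $l\in R$, and $W-i$, which now has label $l$, is a smaller witness.

\smallskip
\emph{Case 2: the face $X=W-j$ has label $i$.} Since $X$ is not a witness, $X\subseteq R$. For every proper subset $Y$ of $X$, the face $Y+j$ is not a witness either, so its label is $j$.

If $X$ is a pair, its arc lies on a directed cycle within $R$. We reverse this cycle by Lemma~\ref{lem:ryser} applied on $R$, and we are back in Case~1 with $|W|=3$.

If $|X|\geq3$, we apply Lemma~\ref{lem:ladder} to $X$ in the complex of the faces contained in $R$, on which $\psi$ is strong. The faces $X+j,\ Y_0+j,\ X$ now have labels $(i,j,u_0)$, so the exchange at $X+j$ gives $Y_0+j$ the label $u_0$. We continue with exchanges at $Y_0+j,\ldots,Y_{t-1}+j$. At the step $s$, the faces $Y_s+j,\ Y_{s+1}+j,\ Y_s$ have labels $(u_s,j,u_{s+1})$, and they receive the labels $(j,u_{s+1},u_s)$. All these exchanges are at faces of size at least $4$, so they do not affect the tournament. In the end $Y_t+j$ has label $u_t\in R$.

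In case (a) of Lemma~\ref{lem:ladder}, the face $Y_t+j$ is a smaller witness and the tournament is unchanged. In case (b), $Y_t+j$ is a triple. Its pair $Y_t+j-u_t$ has label $j$, and its pair $Y_t$ does not have label $u_t$. So one more exchange is possible, and it adds $\ee_{u_t}-\ee_j$ to the score. The total change is $\ee_i-\ee_j$.

\smallskip
Finally we check that $c_j\geq c_i+2$. No arc leaves $R$, so $j$ has an arc to every element of $R$, and $c_j\geq|R|$. If $|R|\geq3$, then $i$ receives an arc from $R$, so $c_i\leq|R|-2$. If $R=\{i\}$, then $c_i=0$ and Case~2 does not occur. The score is then changed by an exchange at a triple $W$, before which the two distinct pairs $W-i$ and $\{i,j\}$ have label $j$. So $c_j\geq2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:relabel}]
We may assume that the only faces are the singletons, the pairs and the nonempty subsets of $S$, and that $i=\psi(S)$ is not $j$. We use induction on $|S|$, for all ground sets at once. Lemma~\ref{lem:triple} handles $|S|=3$, so let $|S|\geq4$. Put
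$$X=S-j,\qquad Y=S-i,\qquad \Ga=\De\setminus\{S\}.$$
It suffices to reach, by moves in $\Ga$, a section in which $Y$ has label $j$ and $X$ does not have label $i$. An exchange at $S$ then finishes the job. We will use the induction hypothesis at most once, together with $O(n^5)$ other moves, which gives the stated bound.

If $\psi(X)\neq i$, we apply the induction hypothesis to $Y$, which does not affect $X$. If $\psi(X)=i$ and $\psi(Y)=j$, we apply Lemma~\ref{lem:ladder} to $X$, which does not affect $Y$. So we assume that $\psi(X)=i$ and $\psi(Y)\in Z$, where $Z=S-i-j$. From now on $\psi$ denotes this initial section.

Call a set $R$ \emph{thin} if it has exactly one witness in $\Ga$. Moves in $\Ga$ do not change which sets are thin. Since $\psi$ is strong, the witness of a thin set under $\psi$ is a pair. Hence
\begin{equation}\label{eq:thin}
\text{if $R$ is thin, $A\in\Ga$, $|A|\geq3$ and $\psi(A)\in R$, then $A\subseteq R$.}
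\end{equation}

We first give $X$ a new label $k\in Z$. If $|S|=4$, we take $k=\psi(Y)$ and use Lemma~\ref{lem:triple}. If $|S|\geq5$, we use Lemma~\ref{lem:ladder}, which gives $k=\psi(Z)$. In both cases, \emph{every thin set $R$ containing $k$ contains $Y$}. For $|S|=4$ this is~\eqref{eq:thin} with $A=Y$. For $|S|\geq5$, applying~\eqref{eq:thin} to $Z$ gives $Z\subseteq R$. So $\psi(Y)\in R$, and~\eqref{eq:thin} applies to $Y$.

For the current section, let $U$ be a minimal nonempty set having no witness in $\Ga\setminus\{X\}$. It exists because $V$ has no witness. We claim that $Y\subseteq U$. This is clear if $U=V$. Otherwise $U$ has a witness in $\Ga$, since the signature on $\Ga$ is that of a strong section. This witness can only be $X$. So $U$ is thin and contains $k$, which proves the claim.

The faces of $\Ga\setminus\{X\}$ contained in $U$ form a complex on $U$, and $Y$ is one of them. The current section is irreducible on this complex. Indeed, by minimality of $U$, each nonempty proper subset of $U$ has a witness in $\Ga\setminus\{X\}$, and this face is contained in $U$ because it is not a witness for $U$. We make the section strong on this complex by Proposition~\ref{prop:strong}, and then give $Y$ the label $j$ by the induction hypothesis. The label of $X$ is still $k\neq i$, as required.
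\end{proof}

\section{Decomposition approach for arbitrary signatures}\label{sec:profile}
In this section we describe all the components of $\mE_n$. We rely on the decomposition of a tree along a tight set, which is due to Al Fran, Simpson and Tuffley~\cite{AST}. They pointed out that their conjecture would lead to a description of this kind.

The tight sets of a signature form a chain. Indeed, if $R$ and $R'$ were incomparable tight sets, then
$$a(R\cup R')+a(R\cap R')=2^{|R|}+2^{|R'|}-2<2^{|R\cup R'|}+2^{|R\cap R'|}-2,$$
contrary to~\eqref{eq:hall}. So a spanning tree $T$ has a smallest tight set $R$, of size $r\geq1$, and $(a_i)_{i\in R}$ is irreducible.

The $2^r-1$ edges of $T$ with direction in $R$ project bijectively onto a spanning tree $T^R$ of $Q_R$. The other $2^r(2^{n-r}-1)$ edges lie in the $2^r$ subcubes $\{X:X\cap R=A\}$, where $A\subseteq R$. Since $T$ is acyclic, they form a spanning tree $T_A$ of each of these subcubes. Conversely, any spanning trees $T_A$, together with one lift of each edge of any spanning tree of $Q_R$, form a spanning tree of $Q_n$.

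We define the \emph{profile} of $T$ recursively. It consists of the set $R$, the signature $(a_i)_{i\in R}$, and the family of the profiles of the trees $T_A$, indexed by $A\subseteq R$. In dimension $0$ there is a single, empty, profile.

\begin{thm}\label{thm:profile}
Two spanning trees of $Q_n$ are in the same component of $\mE_n$ if and only if they have the same profile. Every component has diameter at least $2^n-n-1$ and at most $O(n^62^n)$.
\end{thm}

We give two consequences before the proof. The first one is the conjecture of~\cite{AST} in its full form.

\begin{cor}\label{cor:conj}
The trees of signature $a$ form a connected subgraph of $\mE_n$ if and only if $a$ is quasi-irreducible.
\end{cor}

\begin{proof}
Necessity is the theorem of~\cite{AST} quoted in the introduction. For sufficiency, we show by induction on $n$ that a signature $a=(a_1,\ldots,a_s,2^s,\ldots,2^{n-1})$, with $(a_1,\ldots,a_s)$ irreducible, determines the profile. Here $R=[s]$, and we may assume that $s<n$. For $s<k\leq n$, a tree of signature $a$ has $2^s(2^{k-s}-1)$ edges with direction in $\{s+1,\ldots,k\}$. By~\eqref{eq:hall}, each of the $2^s$ trees $T_A$ has at least $2^{k-s}-1$ of them, hence exactly that many. So every $T_A$ has the signature $(1,2,4,\ldots)$, which is quasi-irreducible.
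\end{proof}

\begin{cor}\label{cor:count}
Let $\iota_r$ be the number of irreducible signatures of $Q_r$. The number $\kappa_n$ of components of $\mE_n$ satisfies $\kappa_0=1$ and
$$\kappa_n=\sum_{r=1}^n\binom nr\,\iota_r\,\kappa_{n-r}^{2^r}.$$
\end{cor}

\begin{proof}
Choose a nonempty set $R$, a spanning tree of $Q_R$ with irreducible signature, and arbitrary trees $T_A$. In any tree assembled from them, $R$ is tight and none of its proper subsets is. So all the entries of a profile can be chosen freely.
\end{proof}

For instance $(\iota_1,\ldots,\iota_4)=(1,0,3,104)$, which gives $(\kappa_1,\ldots,\kappa_4)=(1,2,15,1016)$.

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
A slide preserves the signature, hence $R$. If the edge being moved has direction in $R$, then no $T_A$ changes. Otherwise the edge must stay in its subcube, since each subcube keeps $2^{n-r}-1$ edges. The slide is then a slide of one tree $T_A$. By induction on $n$, the profile is invariant.

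Conversely, let $T$ and $T'$ have the same profile. An edge with direction in $R$ can be slid in every direction outside $R$, because this only changes the choice of a lift. So at most $n2^r$ slides in each of $T$ and $T'$ bring all these edges into the subcube $Q_R$. After this, every slide of $T^R$, and every slide of a tree $T_A$, is a slide of $T$. We turn $T^R$ into $(T')^R$ by Theorem~\ref{thm:main}, and each $T_A$ into $T'_A$ by induction.

To bound the length, fix $n$. There is $K=O(n^6)$ such that, in each dimension $m\leq n$, this procedure uses at most $K2^r$ slides outside the trees $T_A$. By induction on $m$, it uses at most $2K(2^m-1)$ slides in total, since
$$K2^r+2^r\cdot2K(2^{m-r}-1)=K(2^{m+1}-2^r)\leq2K(2^m-1).$$
The lower bound is Corollary~\ref{cor:lower}.
\end{proof}

\section{Further remarks and a conjecture}\label{sec:remarks}

\noindent\textbf{The component of a typical tree.}\\
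Corollary~\ref{cor:count} gives $\kappa_n\geq n\kappa_{n-1}^2$, so the number of components is doubly exponential in $n$. There are at most $2^{n^2}$ signatures, so most components have a reducible signature. Most trees do not. By~\eqref{eq:gf}, the signature of a uniform spanning tree is distributed as that of a uniform section. A set $R$ can be tight only if the $|R|(n-|R|)$ pairs which meet both $R$ and its complement have their label outside $R$. So the signature is reducible with probability at most
$$\sum_{r=1}^{n-1}\binom nr2^{-r(n-r)}=O(n2^{-n}).$$
Outside this event, Theorem~\ref{thm:main} shows that the size of the component of the tree is the corresponding coefficient of~\eqref{eq:gf}.

\medskip
\noindent\textbf{Subgraphs of the hypercube.}\\
Let $\De$ be a complex on $[n]$ which contains all the triples, and consider the subgraph of $Q_n$ induced by $\De\cup\{\emptyset\}$. Hamming balls of radius at least $3$ are examples. All the slides of Section~\ref{sec:spin} stay in this subgraph. So Theorem~\ref{thm:sections} shows that two of its spanning trees with the same signature $a$ are related by $O(n^6|\De|)$ slides, provided that $a(R)>|\{X\in\De:X\subseteq R\}|$ for all $R\neq\emptyset,[n]$. The hypothesis on triples cannot be dropped. In $Q_3$ minus the vertex $[3]$, a direct check shows that the $14$ trees of signature $(2,2,2)$ form two components of $7$ trees each.

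\medskip
\noindent\textbf{Conjecture for random slides.}\\
We have not tried to optimize the factor $n^6$, and we do not know whether the components of $\mE_n$ have diameter $O(2^n)$. One can also ask how fast random slides explore a component. Choose an edge of the current tree and a direction uniformly at random, and perform the corresponding slide if it exists. This chain is symmetric and aperiodic. By Theorem~\ref{thm:profile}, it converges to the uniform distribution on the trees with the initial profile.

\begin{conj}
The mixing time of this chain is bounded by a polynomial in $2^n$, uniformly over all profiles.
\end{conj}

\end{document}
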